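# A short proof of the classification of 2-gerbes bound by complexes of gr-stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldrovandi classified 2-gerbes bound by a complex $\mathcal A\to\mathcal B\to\mathcal C$ of braided gr-stacks by a Čech cohomology set and, in the strict case, by a third hypercohomology group. We prove both statements without hypercovers or cocycle calculations. The neutral 2-gerbes form a quotient presheaf $Q$. The same $Q$ appears among the cocycles of an injective resolution. Both classifications follow by gluing $Q$.

## 1. Introduction

### The theorem

Let $X$ be the terminal object of a small site with fibre products. Fix a complex of braided gr-stacks
$$\mathcal A\xrightarrow{\lambda}\mathcal B\xrightarrow{\mu}\mathcal C,\qquad h:\mu\lambda\cong 0. \tag{1}$$
Here $\lambda,\mu$ are braided additive functors and $h$ is a monoidal isomorphism. Put
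$$T=\operatorname{Tors}(\mathcal A),\qquad Y=\operatorname{Tors}(\mathcal B,\mathcal C).$$
Thus $Y$ is the 2-stack of $\mathcal B$-torsors $P$ with a trivialization of $\mu_*P$. A *2-gerbe bound by (1)* is an abelian 2-$\mathcal A$-gerbe $\mathfrak G$ with a map $\mathfrak G\to Y$ that acts on automorphisms through $(\lambda,h)$. Section 2 gives the details.

Call (1) *strict* if it is associated to the columns of a map of complexes of abelian sheaves
$$\begin{array}{ccccc}
A&\xrightarrow{f}&B&\xrightarrow{g}&C\\
{\scriptstyle\delta}\downarrow&&{\scriptstyle\sigma}\downarrow&&{\scriptstyle\tau}\downarrow\\
G&\xrightarrow{u}&H&\xrightarrow{v}&K,
\end{array}$$
with $h$ given by $gf=0$ and $vu=0$. Let
$$L=(A\to B\oplus G\to C\oplus H\to K)$$
be the total complex, in degrees $0$ to $3$. Its differentials are
$$a\mapsto(fa,\delta a),\qquad (b,x)\mapsto(gb,\sigma b-ux),\qquad (c,y)\mapsto\tau c-vy.$$

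**Theorem** (Aldrovandi [A, §6.4]).

1. *Equivalence classes of 2-gerbes bound by (1) are in pointed bijection with the set*
$$\mathbf H^1\bigl(X,\operatorname{Tors}\mathcal A\to\operatorname{Tors}\mathcal B\to\operatorname{Tors}\mathcal C\bigr)$$
*of classes of torsor-valued 1-cocycles.*
2. *If (1) is strict, this set is in pointed bijection with the hypercohomology group $\mathbf H^3(X,L)$.*

Taking $\mathcal C=0$ gives the two-term classifications of [A, §5.5].

The cocycles of [A] use $h$, but the printed definition of the 2-gerbes [A, §6.3] does not mention it. Compatibility with $h$ is automatic when $\operatorname{Hom}(\pi_0\mathcal A,\pi_1\mathcal C)=0$, as in the applications in [A]. In general the theorem fails without it. Section 6 gives a counterexample and also classifies all the objects allowed by the printed definition.

### Earlier work

The only proof of the full theorem that I know is Aldrovandi's. It builds on Breen's cocycle analysis of 2-gerbes [B], which covers the case $\mathcal B=\mathcal C=0$. It decomposes a torsor-valued cocycle on a hypercover into an 8-tuple of cochains and computes the relations among them. Several verifications are left to the reader.

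There are related later classifications. Lurie treats $n$-gerbes banded by one abelian sheaf [HTT, §7.2.2]. Bertolin and Tatar treat torsors under Picard 2-stacks [BT]. Nikolaus, Schreiber and Stevenson treat principal ∞-bundles [NSS]. One could approach the theorem by combining [NSS] with the homotopical representability of hypercohomology [Br]. That route would still need a comparison between bands and actions.

### What is new

The contribution is the proof. It consists of an evaluation lemma, an observation on descent, and one short exact sequence. It uses no previous classification of gerbes or torsors, no representability theorem and no hypercovers. It also yields a formula for the 2-gerbe of a given class, and the classification for the printed definition.

The ingredients have precedents. Lemma 1 adapts to braided bands and arbitrary targets an argument found in [HTT, §7.2.2], [BCFR] and [W, §2]. Lemma 2 is a form of Giraud's principle of twisted forms [G, III.2]. Presenting a Picard stack by injective sheaves is Deligne's idea [D, §1.4].

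## 2. Language and definitions

We identify 2-groupoids with their nerves, so that coherence conditions are expressed by homotopies. A *stack* is a presheaf of spaces satisfying descent for covers. A *2-stack* is a stack with no homotopy above degree 2. It is *connected*, or a *2-gerbe*, if it has objects locally and any two objects are locally isomorphic. Groups, actions and fibres are meant in the homotopy-coherent sense, and $/\!/$ denotes the homotopy quotient.

We use four foundational facts.

**(F1) Gluing.** Stacks, maps of stacks and homotopies glue along covers [HTT, Theorem 6.1.3.9].

**(F2) Looping.** Let $(P,x)$ and $(Z,z)$ be pointed 2-stacks, with $P$ connected. The space of pointed maps $P\to Z$ is equivalent to the groupoid of additive functors $\operatorname{Aut}(x)\to\operatorname{Aut}(z)$ [HTT, Lemma 7.2.2.11].

On group objects, $P\mapsto\operatorname{Aut}(e)$ is an equivalence from connected group 2-stacks to braided gr-stacks. The braiding is the Eckmann–Hilton interchange [JS, §5]. The inverse is $\operatorname{Tors}(-)$ with the contracted product; see [AN, §7]. This product is already needed to state the theorem.

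**(F3) Dold–Kan.** For a cochain complex $V$ of abelian groups, let $|V|$ be the simplicial abelian group corresponding to
$$\cdots\to V^0\to V^1\to Z^2V,$$
with the cocycles $Z^2V$ as vertices. Then $\pi_k|V|=H^{2-k}(V)$ for $k\ge0$ [GJ, III.2]. The functor $|-|$ preserves homotopy limits. For complexes, homotopy fibres and cosimplicial homotopy limits are given by total complexes.

**(F4) Injectives.** An injective abelian sheaf has no higher Čech cohomology on any cover [St, Tag 03AW]. A chain map into a bounded-below complex of injectives extends along any monomorphism that is a quasi-isomorphism.

### Bands

A *marking* of a 2-stack $Z$ is a family of additive functors
$$b_z:\mathcal A|_U\to\operatorname{Aut}(z),\qquad z\in Z(U),$$
natural in $z$ and $U$, and satisfying condition (B) below. Naturality supplies, for each arrow $r:z\to z'$, 2-arrows
$$b_r(q):r\circ b_z(q)\Rightarrow b_{z'}(q)\circ r .$$

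> **(B)** For $r=b_z(p)$, the 2-arrow $b_r(q)$ is the image under $b_z$ of the braiding $c_{p,q}:pq\to qp$.

By (F2), a natural family $b$ is the same as a map $m:T\times Z\to Z$ with a homotopy $m(e,-)\simeq\mathrm{id}$.

A *marked map* $(P,a)\to(Z,b)$ is a map $F$ together with monoidal isomorphisms $\eta_x:F\circ a_x\Rightarrow b_{Fx}$, natural in $x$ and $U$. Homotopies of marked maps must respect $\eta$. Write $\operatorname{Map}_{\mathcal A}(P,Z)$ for the space of marked maps.

An *$\mathcal A$-gerbe* is a connected marked 2-stack for which every $a_x$ is an equivalence. These are the abelian 2-$\mathcal A$-gerbes of [A, §4.3] and [B, Definition 4.13]. Condition (B) says that the braiding they induce on $\mathcal A$ is the given one.

Every action of $T$ on a 2-stack $Z$ gives a marking, and equivariant maps are marked. Indeed, for left translation on $T$, condition (B) at $e$ is the definition of the Eckmann–Hilton braiding. It passes to any $(Z,z)$ along the equivariant map $t\mapsto t\cdot z$. In particular, $T$ is an $\mathcal A$-gerbe.

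### 2-gerbes bound by the complex

The 2-stack $Y$ is the homotopy kernel of $\mu_*:\operatorname{Tors}\mathcal B\to\operatorname{Tors}\mathcal C$. So $(\lambda,h)$ defines a homomorphism $T\to Y$, and $T$ acts on $Y$ by translation. This action marks $Y$.

**Definition.** A *2-gerbe bound by (1)* is an $\mathcal A$-gerbe $\mathfrak G$ with a marked map $F:\mathfrak G\to Y$. An equivalence is a marked equivalence of the gerbes together with a homotopy of the resulting marked maps to $Y$.

Let us compare this with [A, §6.3]. The automorphism gr-stack of any object of $Y$ is the homotopy kernel of $\mu$. An additive functor from $\mathcal A$ to this kernel is a pair $(\lambda',h':\mu\lambda'\cong0)$, and the marking of $Y$ is the pair $(\lambda,h)$.

Write $F\circ a_x=(\lambda_x,h_x)$. Then $\eta$ is a natural family of isomorphisms $\eta_x:\lambda_x\Rightarrow\lambda$ such that
$$h_x\circ(\mu\eta_x)^{-1}=h. \tag{2}$$
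The family $\eta$ makes $\mathfrak G\to\operatorname{Tors}\mathcal B$ a $\lambda$-morphism, which is the requirement in [A]. Equation (2) is the compatibility with $h$ mentioned in the introduction.

### Cocycles

For a presheaf of spaces $R$ and a cover $\mathfrak U=(U_i\to X)$, the space of descent data is
$$\operatorname{Desc}(\mathfrak U,R)=\operatorname{holim}_{[n]\in\Delta}\ \prod_{i_0,\dots,i_n}R(U_{i_0\dots i_n}).$$
Let $\check H(R)$ be the set of descent data on all covers, two being identified when they are joined by a path on a common refinement.

Define the presheaf
$$Q(U)=Y(U)/\!/T(U).$$
Its objects are those of $Y(U)$. An arrow $y\to y'$ is a torsor $E\in T(U)$ with an arrow $E\cdot y\to y'$. A descent datum in $Q$ therefore consists of the following.

| Over | Datum | Notation in [A] |
|---|---|---|
| $U_i$ | an object $y_i$ of $Y$ | $(\mathscr F_i,\sigma_i)$ |
| $U_{ij}$ | $E_{ij}\in T$ and an arrow $E_{ij}y_j\to y_i$ | $\mathscr E_{ij}$, $(\xi_{ij},t_{ij})$ |
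| $U_{ijk}$ | an arrow $E_{ij}E_{jk}\to E_{ik}$, and a 2-arrow in $Y$ between the two arrows $E_{ij}E_{jk}y_k\to y_i$ | $g_{ijk}$, $m_{ijk}$ |
| $U_{ijkl}$ | an associativity 2-arrow in $T$, and an equation in $Y$ | $\nu_{ijkl}$, coherence of $m$ |
| $U_{ijklm}$ | an equation in $T$ | coherence of $\nu$ |

A path between descent data consists of torsors $D_i$ and arrows $D_iy_i\to y_i'$ and $E'_{ij}D_j\to D_iE_{ij}$, with their compatibilities.

These are the 1-cocycles and equivalences of [A, §§5.5, 6.4], including the coherence conditions left implicit there. Thus, by definition,
$$\mathbf H^1\bigl(X,\operatorname{Tors}\mathcal A\to\operatorname{Tors}\mathcal B\to\operatorname{Tors}\mathcal C\bigr)=\check H(Q).$$

## 3. Two lemmas

**Lemma 1.** *Over an object $U$ of the site, let $(\mathfrak G,a)$ be an $\mathcal A$-gerbe with an object $x\in\mathfrak G(U)$, and let $(Z,b)$ be a marked 2-stack. Then evaluation at $x$ is an equivalence*
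$$\operatorname{Map}_{\mathcal A}(\mathfrak G,Z)\xrightarrow{\ \sim\ }Z(U).$$

*Proof.* The fibre over $z\in Z(U)$ is the space of pairs $(F,\eta)$ in which $F:(\mathfrak G,x)\to(Z,z)$ is pointed. We show that it is contractible.

First consider pairs $(F,\eta_x)$, where only the isomorphism $\eta_x:F\circ a_x\Rightarrow b_z$ is given. By (F2), and because $a_x$ is an equivalence, $F\mapsto F\circ a_x$ is an equivalence from pointed maps to additive functors $\mathcal A|_U\to\operatorname{Aut}(z)$. The pairs $(F,\eta_x)$ form its fibre over $b_z$, so they form a contractible space.

It remains to show that $\eta_x$ extends uniquely to a natural family. For each local object $w$, the monoidal isomorphisms $F\circ a_w\Rightarrow b_{Fw}$ form a sheaf of *sets*. Locally there is an arrow $x\to w$, and naturality forces $\eta_w$ to be the transport of $\eta_x$ along it. This proves uniqueness.

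If $\eta_x$ is fixed by transport along every local automorphism of $x$, these transports do not depend on the arrow chosen. They then glue to a natural family.

Every local automorphism of $x$ is isomorphic to some $r=a_x(p)$. Identify $Fr$ with $b_z(p)$ by $\eta_x(p)$. By (B) for $a$ and for $b$, invariance under $r$ becomes the commutativity, for all $q$, of
$$\begin{array}{ccc}
Fa_x(p)\circ Fa_x(q)&\xrightarrow{\ Fa_x(c_{p,q})\ }&Fa_x(q)\circ Fa_x(p)\\
{\scriptstyle\eta_x(p)*\eta_x(q)}\big\downarrow&&\big\downarrow{\scriptstyle\eta_x(q)*\eta_x(p)}\\
b_z(p)\circ b_z(q)&\xrightarrow{\ b_z(c_{p,q})\ }&b_z(q)\circ b_z(p).
\end{array}$$
Since $\eta_x$ is monoidal, this is its naturality square for the arrow $c_{p,q}$ of $\mathcal A$. So it commutes. ∎

Call a subpresheaf $R$ of a stack $S$ *dense* if each $R(U)$ is a union of components of $S(U)$, and every point of $S(X)$ lies in $R$ after restriction to some cover.

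**Lemma 2.** *If $R$ is dense in $S$, then $\check H(R)\cong\pi_0S(X)$.*

*Proof.* Since each $R(U)$ is a union of components, $\operatorname{Desc}(\mathfrak U,R)$ is a union of components of $\operatorname{Desc}(\mathfrak U,S)\simeq S(X)$. It consists of the points whose restrictions to the $U_i$ lie in $R$.

Every point of $S(X)$ has this property for some $\mathfrak U$, so $\check H(R)\to\pi_0S(X)$ is surjective. Two descent data with the same image lie in the same component on any common refinement, so it is injective. ∎

We now show that $Q$ is dense in two stacks.

## 4. Proof of part 1

Let $M(U)$ be the space of 2-gerbes over $U$ bound by (1). Such an object is a finite diagram of stacks, maps and homotopies, subject to local conditions. So $M$ is a stack by (F1).

Let $M_0(U)\subset M(U)$ consist of the pairs $(\mathfrak G,F)$ with $\mathfrak G(U)\ne\emptyset$. Gerbes have objects locally, so $M_0$ is dense in $M$. We claim that $M_0\simeq Q$.

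Work over $U$. If $x\in\mathfrak G(U)$, Lemma 1 gives pointed marked maps $(T,e)\to(\mathfrak G,x)$ and $(\mathfrak G,x)\to(T,e)$. By the same lemma, their composites are homotopic to the identities. So $\mathfrak G\simeq T$ as an $\mathcal A$-gerbe, and therefore
$$M_0(U)\simeq\operatorname{Map}_{\mathcal A}(T,Y)/\!/\operatorname{Aut}_{\mathcal A}(T).$$

For any 2-stack $Z$ with a $T$-action, the forgetful map from equivariant maps to marked maps,
$$\operatorname{Map}_T(T,Z)\to\operatorname{Map}_{\mathcal A}(T,Z),$$
is an equivalence. Indeed, evaluation at $e$ identifies both sides with $Z(U)$, using Lemma 1 on the right. Forgetting respects composition and restriction. Taking $Z=Y$ and $Z=T$ gives, naturally in $U$,
$$M_0(U)\simeq\operatorname{Map}_T(T,Y)/\!/\operatorname{Aut}_T(T)\simeq Y(U)/\!/T(U).$$
The last step holds because $\operatorname{Aut}_T(T)$ consists of the right translations, and right translation by $s$ turns the orbit map of $y$ into that of $s\cdot y$.

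This proves the claim. Lemma 2 now gives $\pi_0M(X)\cong\check H(Q)$. The trivial pair $(T,\,T\to Y)$ corresponds to the trivial cocycle. ∎

## 5. Proof of part 2

For a chain map $\psi:V\to V'$ we use the conventions
$$\operatorname{Fib}(\psi)^n=V^n\oplus V'^{\,n-1},\qquad d(b,c)=(db,\ \psi b-dc),$$
$$\operatorname{Cone}(\psi)^n=V^{n+1}\oplus V'^{\,n},\qquad d(z,y)=(-dz,\ \psi z+dy).$$

**Step 1: resolve.** Let $V_A,V_B,V_C$ be the three columns, placed in degrees $0$ and $1$, and write $\lambda,\mu$ for the chain maps between them. Since $\mu\lambda=0$, there is a chain map
$$\varphi_0=(\lambda,0):V_A\to\operatorname{Fib}(V_B\to V_C).$$
After changing signs on $G$ and $K$, its cone is the complex $L$ placed in degrees $-1$ to $2$.

Embed $V_A,V_B,V_C$ quasi-isomorphically in complexes $I,I_B,I_C$ of injective sheaves in degrees $\ge0$. By (F4), extend $\mu$ to $I_B\to I_C$, and then extend $\varphi_0$ to
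$$\varphi:I\to I':=\operatorname{Fib}(I_B\to I_C).$$
Then $\operatorname{Cone}(\varphi)$ is an injective resolution of $\operatorname{Cone}(\varphi_0)$.

For any bounded-below complex $V$ of injective sheaves, the presheaf $|V|:U\mapsto|V(U)|$ is a stack. Indeed, by (F4), $V(U)$ maps quasi-isomorphically to the total Čech complex of any cover of $U$, and (F3) turns this into descent. In particular $N=|\operatorname{Cone}\varphi|$ is a stack, and
$$\pi_0N(X)=H^2\bigl(\operatorname{Cone}(\varphi)(X)\bigr)=\mathbf H^3(X,L). \tag{3}$$

**Step 2: identify $T$ and $Y$.** The group 2-stack $|I|$ is connected because $I$ is exact in degree 2. The automorphisms of its unit form the Picard stack of $I^0\to Z^1I$. This is $\mathcal A$, because $V_A\to(I^0\to Z^1I)$ is a quasi-isomorphism. The same holds for $|I_B|$ and $\mathcal B$, and for $|I_C|$ and $\mathcal C$.

By (F3), $|I'|$ is the homotopy kernel of $|I_B|\to|I_C|$. So $\varphi$ gives a sequence $|I|\to|I_B|\to|I_C|$ with a null-homotopy of the composite. Our chain maps extend the given ones, so looping this sequence gives $(\lambda,\mu,h)$. By (F2) we may therefore take
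$$T=|I|,\qquad Y=|I'|,\qquad t\cdot y=\varphi t+y.$$

**Step 3: $Q$ is dense in $N$.** Consider the exact sequence of complexes
$$0\to I\to\operatorname{Cone}(\mathrm{id}_I)\oplus I'\to\operatorname{Cone}(\varphi)\to0, \tag{4}$$
whose maps are
$$x\mapsto\bigl((0,-x),\varphi x\bigr),\qquad \bigl((z,x),y\bigr)\mapsto(z,\ y+\varphi x).$$
It splits in each degree, so it remains exact on sections over any $U$.

Put $W=|\operatorname{Cone}(\mathrm{id}_I)|$. Applying $|-|$ gives an exact sequence of simplicial abelian groups, natural in $U$:
$$0\to T(U)\to W(U)\times Y(U)\xrightarrow{\ \pi\ }N(U).$$
The space $W(U)$ is contractible and $T(U)$ acts freely on it. Hence the image of $\pi$ is the Borel construction
$$\bigl(W(U)\times Y(U)\bigr)/T(U)=Y(U)/\!/T(U)=Q(U).$$

By (4), $\pi$ is surjective on normalized chains of positive degree. Its cokernel is therefore discrete, so its image is a union of components of $N(U)$.

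Finally, let $(z,y)$ be a vertex of $N(X)$, so that $z\in I^3(X)$ and $dz=0$. Since $I$ is exact in degree 3, locally $z=dx$. There $(z,y)$ is the image of the vertex $\bigl((z,-x),\,y+\varphi x\bigr)$.

So $Q$ is dense in $N$. Lemma 2 and (3) give $\check H(Q)\cong\mathbf H^3(X,L)$, and the trivial cocycle goes to $0$. ∎

## 6. Two complements

### The 2-gerbe of a class

Represent a class in $\mathbf H^3(X,L)$ by $z\in I^3(X)$ and $y\in I'^{\,2}(X)$, with $dz=0$ and $dy=-\varphi z$. Over $U$, the corresponding 2-gerbe has:

- as objects, the $x\in I^2(U)$ with $dx=z$;
- as arrows $x\to x'$, the $r\in I^1(U)$ with $dr=x'-x$;
- as 2-arrows $r\Rightarrow r'$, the $s\in I^0(U)$ with $ds=r'-r$.

Its map to $Y$ sends $x$ to $y+\varphi x$ and is $\varphi$ on arrows and 2-arrows.

To see this, note that $\pi$ is a principal fibration onto a union of components. The 2-stack just described is thus its homotopy fibre over $(z,y)$. Each fibre of $\pi$ is a $T$-stack, locally equivalent to $T$, with an equivariant map to $Y$. Taking fibres therefore defines a map $N\to M$. On $Q$ this is the inclusion of Section 4, so it induces the bijection of the theorem.

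### Dropping the compatibility with $h$

Suppose that, as in the printed definition in [A], we do not impose (2). The left side of (2) is natural in $x$ and takes values in the sheaf of sets of monoidal isomorphisms $\mu\lambda\cong0$. Since $\mathfrak G$ is connected, it is a single global isomorphism $h'$, and it is invariant under equivalence.

The objects of the printed definition are therefore the disjoint union, over all $h'$, of the 2-gerbes bound by $(\lambda,\mu,h')$. Part 1 classifies each piece. The possible $h'$ form a torsor under the group of monoidal automorphisms of the null functor, which is $\operatorname{Hom}(\pi_0\mathcal A,\pi_1\mathcal C)$.

In the strict case this group is $\operatorname{Hom}(\operatorname{coker}\delta,\ker\tau)$. Regard an element $\theta$ as a map $G\to C$. The various $h'$ correspond to the chain maps
$$\varphi_\theta=(\lambda,\theta):V_A\to\operatorname{Fib}(V_B\to V_C).$$
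Section 5 applies verbatim with $\varphi_\theta$ in place of $\varphi_0$. Let $L_\theta$ be $L$ with its middle differential replaced by $(b,x)\mapsto(gb-\theta x,\ \sigma b-ux)$. We obtain the following.

**Corollary.** *In the strict case, if (2) is not imposed, the equivalence classes are in bijection with*
$$\coprod_{\theta\in\operatorname{Hom}(\operatorname{coker}\delta,\,\ker\tau)}\mathbf H^3(X,L_\theta).$$

For example, let $X$ be a point, let $G=C=\mathbb Z$, and let the other four groups be zero. Then $\mathbf H^3(X,L)=0$. But $\mathfrak G$ and $Y$ are both the groupoid $B\mathbb Z$, and without (2) every functor $B\mathbb Z\to B\mathbb Z$ is allowed. The identity and the constant functor give inequivalent objects. So (2) cannot be omitted from the theorem.
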